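\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\Gr}{\mathcal{G}raphs}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\intertitle}[1]{\par\medskip\noindent{\em #1}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\makeatletter
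\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title[A full embedding into the stable homotopy category]
{A full embedding of countable categories\\ into the stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$. For every countable $\infty$-category $\cJ$ we construct a functor $F$ from $\cJ$ to spectra such that the spectrum of maps $Fx\to Fy$ is the $p$-completion of $\Sigma^\infty_+\Map(x,y)$. More generally, a countable stable $\infty$-category with bounded below mapping spectra embeds fully, after $p$-completion, among the countable bounded below spectra if and only if its mapping spectra receive no nonzero maps from $H\mathbb F_p$.

We obtain a stable form of Corner's theorem, with a converse: a connective ring spectrum is $p$-equivalent to the endomorphism ring of a bounded below self-small spectrum if and only if it is countable mod $p$ and receives no nonzero maps from $H\mathbb F_p$. The category of finite graphs embeds in the above sense but, in contrast with the case of groups and abelian groups, no accessible functor embeds the category of all graphs.

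\smallskip
\noindent{\it MSC:} 55P42; 18B15; 55P43; 18N60; 03E75
\end{abstract}

\maketitle

\section{Introduction}

Corner \cite{corner} proved that every countable ring whose additive group is torsion free and reduced is the endomorphism ring of an abelian group. Theorems of this kind have functorial forms. Prze\'zdziecki embedded the category of graphs almost fully into the category of groups and into the unpointed homotopy category \cite{p1}. He later embedded it into the category of abelian groups \cite{p2}, by a functor $G$ with $\Hom(GX,GY)\cong\Z[\Hom(X,Y)]$. For modules see \cite{gp}.

This article treats the stable homotopy category, where there are maps in all degrees. For a prime $p$ and a countable $\infty$-category $\cJ$ we construct a functor $F$ from $\cJ$ to spectra which induces equivalences
$$\bigl(\Sigma^\infty_+\Map_{\cJ}(x,y)\bigr)^\wedge_p\xrightarrow{\ \simeq\ }\map(Fx,Fy),$$
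where the target is the whole mapping spectrum. For finite graphs $X$ and $Y$ this reads
$$[FX,FY]_n\cong\pi_n\bS\otimes\Z_p[\Hom(X,Y)]\qquad\text{for all }n\in\Z.$$
The stable stems act on all stable maps, so the factor $\pi_*\bS$ is the counterpart of the factor $\Z$ in \cite{p2}.

We know of no earlier result that prescribes the maps in all degrees. The Eilenberg--Mac\,Lane spectra of the groups $GX$ have the right maps in degree $0$, but in negative degrees they carry $\Ext$ groups and Steenrod operations. Accordingly, the application of \cite{p2} given by Casacuberta and Guti\'errez \cite{cg} concerns subcategories that need not be closed under suspension. The wildness of stable homotopy types, surveyed by Drozd \cite{drozd}, is a statement about isomorphism classes and does not control the morphisms.

The main result, Theorem \ref{thm-main}, applies to every countable stable $\infty$-category whose mapping spectra are bounded below and receive no nonzero maps from $H\mathbb F_p$. In Section \ref{sec-embeddings} we apply it to $\infty$-categories, to graphs and to equivariant stable homotopy theory. For instance, after $p$-completion, the finite genuine $G$-spectra of any compact Lie group $G$ form a full subcategory of ordinary spectra.

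The remaining sections show that the countability and the vanishing condition are necessary. In Section \ref{sec-uncountable} we prove in ZFC that no accessible functor satisfies the formula above on all graphs. The functors of \cite{p1} and \cite{p2} are accessible, so here spectra differ from groups. In Section \ref{sec-rings} we determine which connective ring spectra are the endomorphism rings of bounded below self-small spectra (Theorem \ref{thm-rings}). The $p$-completions of $MU$, $BP$ and $\bS[G]$, for any countable group $G$, occur. That of $ku$ does not.

Like Corner, we remove unwanted endomorphisms in countably many steps. His $p$-adic transcendentals are replaced by the theorem of Lin \cite{lin} and Margolis \cite{margolis} that $H\mathbb F_p$ has no nonzero maps to the sphere. With it one can mark a map $A\to X$ by attaching cells of very high dimension, so that self-maps of the enlarged $X$ must preserve $A$ in a range of degrees. This imitates the distinguished submodules of module theory \cite{gt}. Every finite spectrum is a colimit of spheres over a finite poset. We show that marking can force a self-map to preserve such a presentation coherently, and a map which does so is a scalar.

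\section{Definitions}

We fix a prime $p$ and put $H=H\mathbb F_p$. We work in the $\infty$-category $\Sp$ of spectra \cite{lurie}, with smash product $\otimes$, wedge $\oplus$ and sphere $\bS$. In any stable $\infty$-category $\map(X,Y)$ is the mapping spectrum and $[X,Y]_j=\pi_j\map(X,Y)$. The wedge of $I$ copies of $X$ is $X^{(I)}$, the cofibre of a given map $X\to Y$ is $Y/X$, and the cofibre of $p$ on $X$ is $X/p$. A {\em $p$-equivalence} is a map that becomes an equivalence mod $p$.

A spectrum is {\em $c$-connective} if its homotopy groups vanish in degrees below $c$, and {\em bounded below} if this holds for some $c$. It is {\em countable} if its homotopy groups are countable; it is then the colimit of a sequence of finite spectra. It is {\em $p$-bounded} if a power of $p$ kills its identity map. The spectrum $X/p$ is killed by $p^2$.

An {\em $m$-extension} is a map of finite spectra whose cofibre is $m$-connective. If $K$ is finite with cells of dimension at most $d$, and $Z$ is $c$-connective, then $\map(K,Z)$ is $(c-d)$-connective.

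A spectrum $X$ is {\em self-small} (at $p$) if for every set $I$ the map
$$\map(X,X/p)^{(I)}\to\map(X,(X/p)^{(I)})$$
is an equivalence. Ring spectra are $E_1$-rings, and $\End(X)$ is the ring $\map(X,X)$. As in \cite{p1}, $\Gr$ is the category of sets with a binary relation.

A tower $G_0\leftarrow G_1\leftarrow\cdots$ of abelian groups is {\em pro-zero} if for every $k$ some map $G_l\to G_k$ is zero. A tower of spectra is {\em negligible} if each of its towers of homotopy groups is pro-zero. Negligible towers are closed under finite limits.

\begin{lemma}[Emmanouil \cite{emmanouil}, Gray \cite{gray}]\label{lem-towers}
Let $G$ be a tower of abelian groups. Suppose that $\lim^1(G^{(\N)})=0$, or that the groups are countable and $\lim^1G=0$. Then $G$ satisfies the Mittag-Leffler condition. Hence for every $k$ and all large $l$ the image of $G_l$ in $G_k$ equals the image of $\lim G$. In particular $G$ is pro-zero if also $\lim G=0$.
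\end{lemma}

\section{Reduced spectra}

We call a spectrum $L$ {\em reduced} if it is bounded below and $\map(H,L^{(\N)})=0$. Thus $H$ plays the part that $\mathbb Q$ plays for abelian groups. Since $\map(H,L)$ is killed by $p$, it vanishes if and only if $\map(H,L/p)$ does.

\begin{lemma}\label{lem-reduced}
\begin{itemize}
\item[(a)] The reduced spectra form a thick subcategory of $\Sp$.
\item[(b)] Every suspension spectrum is reduced.
\item[(c)] If $L$ is bounded below, $L/p$ is countable and $\map(H,L)=0$, then $L$ is reduced. In particular $MU$ and $BP$ are reduced.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear. Hopkins and Ravenel \cite{hr} proved that $p$-localized suspension spectra are harmonic, that is, local with respect to $\bigoplus_{n<\infty}K(n)$. The spectrum $H$ is acyclic for this theory, and a wedge of suspension spectra is a suspension spectrum. This gives (b).

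For (c), write $H$ as the colimit of finite spectra $H_k$. The towers $[H_k,L/p]_j$ consist of countable groups, and their $\lim$ and $\lim^1$ vanish by the Milnor sequence. By Lemma \ref{lem-towers} they are pro-zero. Hence so are the towers $[H_k,(L/p)^{(\N)}]_j$, and $L$ is reduced. The spectra $MU_{(p)}$ and $BP$ are harmonic by \cite[\S4]{ravenel}.
\end{proof}

Reducedness enters the construction only through the next lemma.

\begin{lemma}\label{lem-mark}
Let $L$ be reduced and $p$-bounded, and let $m,n\geq0$. There is an $m$-extension $\bS\to U$ such that the restriction $[U,L]_j\to\pi_jL$ is zero for $|j|\leq n$.
\end{lemma}

\begin{proof}
The Postnikov section $T=\tau_{\leq m}\bS$ is the colimit of a sequence $\bS=U_0\to U_1\to\cdots$ of $m$-extensions. The spectrum $\map(H\Z,L^{(\N)})$ is $p$-bounded and vanishes mod $p$, so it is zero. Since $T$ lies in the thick subcategory generated by $H\Z$, we get $\map(T,L^{(\N)})=0$. Thus $\lim$ and $\lim^1$ vanish for all the towers $[U_k,L]_j^{(\N)}$. By Lemma \ref{lem-towers} the towers $[U_k,L]_j$ are pro-zero, and we take $U=U_k$ with $k$ large.
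\end{proof}

\section{Rigid extensions of finite spectra}

Let $P$ be a finite poset and let $D,D':P\to\Sp$ be diagrams. The spectrum $\Nat(D,D')$ of natural transformations is the limit of the spectra $\map(D(a),D'(b))$ over the finite poset of pairs $a\leq b$. Hence there is $\ell\geq0$, depending only on $P$, such that $\Nat(D,D')$ is $(c-\ell)$-connective whenever all these spectra are $c$-connective.

\begin{lemma}\label{lem-diagram}
For every finite spectrum $K$ there are a finite poset $P$ with a greatest element $t$ and a diagram $D$ of finite spectra on $P$ such that $D(t)\simeq K$ and, for every spectrum $E$, the map
$$E\to\Nat(D,D\otimes E),\qquad v\mapsto 1\otimes v,$$
is an equivalence.
\end{lemma}

\begin{proof}
The statement is invariant under suspension, so we may assume that $K=\Sigma\Sigma^\infty Z$ for a pointed finite simplicial complex $Z$. Let $R$ be the poset of simplices of $Z$. Form $Q$ by adding two incomparable elements $c,c'$ above $R$, and form $P$ by adding $t$ above $Q$.

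Start with the constant diagram $\bS$ on $R\cup\{c\}$. Its right Kan extension to $Q$ has the value $0$ at $c'$. Let $D$ be the left Kan extension of the latter to $P$. Then $D(t)$ is the pushout of $\bS\leftarrow\Sigma^\infty_+Z\to0$, which is $K$. Both Kan extensions are fully faithful and commute with $-\otimes E$. So $\Nat(D,D\otimes E)$ is the limit of the constant diagram $E$ on $R\cup\{c\}$. This poset is contractible, so the limit is $E$.
\end{proof}

\begin{lemma}\label{lem-scalar}
Let $K$ be finite, let $E$ be reduced and $p$-bounded, and let $m,n\geq0$. There is an $m$-extension $e:K\to K_1$ with the following property. For $|j|\leq n$ and every $f\in[K_1,K_1\otimes E]_j$ there is $v\in\pi_jE$ such that $fe=e\otimes v$.
\end{lemma}

\begin{proof}
Take $P$, $t$ and $D_0=D$ from Lemma \ref{lem-diagram}. We construct diagrams of finite spectra $D_0\to D_1\to\cdots$, with colimit $D_\infty$. For $k\leq\infty$ let $C_k$ be the diagram $b\mapsto D_k(t)/D_k(b)$. Fix a sequence $a_0,a_1,\ldots$ in which every element of $P$ occurs infinitely often.

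Given $D_k$, put $a=a_k$, and let $d_k$ bound the dimensions of all $D_i(b)$ with $i\leq k$ and $b\in P$. Lemma \ref{lem-mark} gives a map $\bS\to U$ of finite spectra such that
\begin{equation}\label{eq-zero}
[D_k(a)\otimes U,\,C_k(b)\otimes E]_j\to[D_k(a),\,C_k(b)\otimes E]_j
\end{equation}
is zero for all $b\geq a$ and $|j|\leq k$. We take $U/\bS$ so highly connective that $T_k=D_k(a)\otimes(U/\bS)$ is $m$-connective and
\begin{equation}\label{eq-conn}
T_k\otimes E\text{ is }(d_k+k+n+\ell+2)\text{-connective.}
\end{equation}
Let $\bS_a$ be the diagram with value $\bS$ at the elements $b\geq a$ and value $0$ elsewhere. Define $D_{k+1}$ as the pushout of
$$D_k\longleftarrow D_k(a)\otimes\bS_a\longrightarrow D_k(a)\otimes U\otimes\bS_a.$$
Then $D_{k+1}(a)=D_k(a)\otimes U$, and $C_{k+1}(b)=C_k(b)$ for $b\geq a$. For every $b$, each of the cofibres $D_{k+1}(b)/D_k(b)$ and $C_{k+1}(b)/C_k(b)$ is $T_k$ or $0$.

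Apply \eqref{eq-conn} to the steps after the $k$-th. It shows that, for $b\geq a_k$ and $|j|\leq k$, neither group in \eqref{eq-zero} changes when $C_k(b)=C_{k+1}(b)$ is replaced by $C_\infty(b)$. Therefore for every pair $a\leq b$ the tower
$$k\mapsto\map(D_k(a),C_\infty(b)\otimes E)$$
is negligible. Passing to the finite limit over the pairs, we see that the tower $\Nat(D_k,C_\infty\otimes E)$ is negligible. Choose $k$ such that
\begin{equation}\label{eq-nat}
\pi_j\Nat(D_k,C_\infty\otimes E)\to\pi_j\Nat(D_0,C_\infty\otimes E)
\end{equation}
is zero for $|j|\leq n$. Let $e$ be the $m$-extension $K=D_0(t)\to D_k(t)=K_1$.

A transformation from $D_i$ to a constant diagram is the same as a map from $D_i(t)$. So we have fibre sequences, natural in $i$,
$$\Nat(D_i,D_\infty\otimes E)\to\map(D_i(t),D_\infty(t)\otimes E)\to\Nat(D_i,C_\infty\otimes E).$$
Let $f\in[K_1,K_1\otimes E]_j$ with $|j|\leq n$. Since \eqref{eq-nat} is zero, the image of $fe$ in $[K,D_\infty(t)\otimes E]_j$ is the $t$-component of an element of $\pi_j\Nat(D_0,D_\infty\otimes E)$. By \eqref{eq-conn} this element comes from $\pi_j\Nat(D_0,D_0\otimes E)$, and by Lemma \ref{lem-diagram} it is given by some $v\in\pi_jE$. Thus $fe$ and $e\otimes v$ have the same image under
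$$[K,K_1\otimes E]_j\to[K,D_\infty(t)\otimes E]_j.$$
This map is injective, again by \eqref{eq-conn}.
\end{proof}

\begin{proposition}\label{prop-step}
Let $K$ be finite, let $E$ and $L$ be reduced and $p$-bounded, let $K\otimes E\to L$ be a map, and let $m,n\geq0$. There is an $m$-extension $e:K\to K'$ as follows. Let $L'$ be the pushout of $L\leftarrow K\otimes E\to K'\otimes E$. For $v\in\pi_jE$ let $\sigma(v)\in[K',L']_j$ be the composition of $1\otimes v$ with $K'\otimes E\to L'$. Then for $|j|\leq n$:
\begin{itemize}
\item[(a)] $\sigma:\pi_jE\to[K',L']_j$ is injective;
\item[(b)] for every $f\in[K',L']_j$ there is $v\in\pi_jE$ with $fe=\sigma(v)e$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $K\to K_1$ from Lemma \ref{lem-scalar}. The cofibre $C=L/(K\otimes E)$ is reduced and $p$-bounded, hence so is $\map(K_1,C)$. Apply Lemma \ref{lem-mark} to the latter and put $K_2=K_1\otimes U$. Then $[K_2,C]_j\to[K_1,C]_j$ is zero for $|j|\leq n$. We take $U/\bS$ so highly connective that $K_1\to K_2$ is an $m$-extension and
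$$[K_1,K_1\otimes E]_j\to[K_1,K_2\otimes E]_j$$
is onto for $|j|\leq n$.

Let $L_2$ be the pushout formed with $K_2$. It fits into a cofibre sequence $K_2\otimes E\to L_2\to C$. If $f\in[K_2,L_2]_j$ then its restriction to $K_1$ vanishes in $C$. So this restriction lifts to $K_2\otimes E$, and then to $K_1\otimes E$. Lemma \ref{lem-scalar} now shows that $K_2$ satisfies (b).

Finally choose $r\geq m$ with $[K,\Sigma^rE]_j=0$ for $|j|\leq n$, and put $K'=K_2\oplus\Sigma^r\bS$. Then $L'=L_2\oplus\Sigma^rE$, and (b) still holds. The component $\Sigma^r\bS\to\Sigma^rE$ of $\sigma(v)$ is $\Sigma^rv$, which gives (a).
\end{proof}

\section{Construction of the functor $F$}\label{sec-construction}

Let $\cM$ be a compactly generated stable $\infty$-category with a countable set of compact generators $x_1,x_2,\ldots$, and let $V_0,V_1,\ldots$ be objects of $\cM$. We impose the following conditions.
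\begin{itemize}
\item[C1] The spectra $\map(x_i,x_j)/p$ are countable.
\item[C2] Each $V_k$ is a retract of $V_{k+1}$, and each $x_j$ is a retract of some $V_k$.
\item[C3] The spectra $\map(x_i,V_k)$ are reduced.
\end{itemize}
If the spectra $\map(x_i,x_j)$ are reduced, then C2 and C3 hold for $V_k=x_1\oplus\cdots\oplus x_k$. Put $y_i=x_i/p$. The functors $\map(y_i,-)$ preserve colimits and have $p$-bounded values.

We construct colimit preserving functors $0=F_0\to F_1\to\cdots$ from $\cM$ to $\Sp$. Each $F_n$ will be a finite extension of functors $K\otimes\map(y_i,-)$ with $K$ finite. Consequently the spectra $F_nV_k$ will be reduced and $p$-bounded, and the spectra $F_ny_i$ will be countable.

A {\em task} at stage $n$ is a triple $(y,K,u)$, where $y$ is one of the $y_i$, $K$ is a finite spectrum, and $u\in[K,F_ny]$. By composition it is also a task at every later stage. There are only countably many tasks at each stage. We may therefore treat one task at each stage in such a way that every task is treated infinitely often.

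Let $(y,K_n,u)$ be the task treated at stage $n$. By the Yoneda lemma, $u$ gives a transformation $K_n\otimes\map(y,-)\to F_n$. Apply Proposition \ref{prop-step} to its value at $V_n$, with
$$E=\map(y,V_n),\qquad L=F_nV_n,$$
and with the range $|j|\leq n$. We obtain $e_n:K_n\to K_n'$. Let $d_n\geq0$ bound the dimensions of the $K'_i$ with $i<n$. We take $m$ so large that
\begin{equation}\label{eq-high}
(K_n'/K_n)\otimes\map(y,V_n)\text{ is }(d_n+n+2)\text{-connective.}
\end{equation}
Define $F_{n+1}$ as the pushout of
$$F_n\longleftarrow K_n\otimes\map(y,-)\longrightarrow K_n'\otimes\map(y,-),$$
and let $u_n':K'_n\to F_{n+1}y$ be the resulting extension of $u$. We put
$$F=\colim_nF_n.$$
This functor preserves colimits. In particular it is exact.

\section{Properties of the functor $F$}

\begin{lemma}\label{lem-values}
For every $U$ in $\cM$ we have $(FU)[1/p]=0$. If $U$ is compact then $FU$ is countable and bounded below. If, moreover, all the spectra $\map(x_i,x_j)/p$ have finite homotopy groups, then so does $FU$.
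\end{lemma}

\begin{proof}
The first claim holds because each $F_nU$ is $p$-bounded. For the others we may take $U=x_j$. Each $F_nx_j$ has the stated properties. By C2 and \eqref{eq-high}, the cofibre $F_{n+1}x_j/F_nx_j$ is $n$-connective for all large $n$.
\end{proof}

We say that $W$ is {\em of level $k$} if it is a filtered colimit of retracts of finite sums of copies of $V_k$. We call $W$ {\em admissible} if it lies in the thick subcategory generated by the objects of all levels. All compact objects and all wedges $V_k^{(I)}$ are admissible.

\begin{lemma}\label{lem-stage}
Let $W$ be of level $k$, let $n\geq k$ and $|j|\leq n$, and let $(y,K_n,u)$ be the task treated at stage $n$.
\begin{itemize}
\item[(a)] The map $[y,W]_j\to[K_n',FW]_j$, $v\mapsto Fv\circ u_n'$, is injective.
\item[(b)] For every $f\in[K_n',FW]_j$ there is $v\in[y,W]_j$ with $fe_n=Fv\circ u$.
\end{itemize}
\end{lemma}

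\begin{proof}
The groups involved are functors of $W$ that preserve finite sums and filtered colimits. Both statements pass to finite sums, retracts and filtered colimits, so by C2 we may assume that $W=V_n$. By C2 and \eqref{eq-high}, the cofibre $FV_n/F_{n+1}V_n$ is $(d_{n+1}+n+3)$-connective. Hence $[K'_n,FV_n]_j=[K_n',F_{n+1}V_n]_j$. Under this identification $Fv\circ u'_n$ is the element $\sigma(v)$ of Proposition \ref{prop-step}, and that proposition gives both claims.
\end{proof}

\begin{theorem}\label{thm-main}
Assume {\rm C1--C3}. For every object $U$ of $\cM$ and every admissible $W$, the functor $F$ induces an equivalence
$$\map(U,W)^\wedge_p\xrightarrow{\ \simeq\ }\map(FU,FW).$$
\end{theorem}

\begin{proof}
Since $(FU)[1/p]=0$, the spectrum $\map(FU,FW)$ is $p$-complete. So we have to show that $\map(U,W)\to\map(FU,FW)$ is a $p$-equivalence. Both sides are exact in $W$ and take colimits in $U$ to limits. We may thus assume that $U=x_i$ and that $W$ is of level $k$. It then suffices to prove that
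$$[y,W]_j\to[Fy,FW]_j$$
is bijective for $y=y_i$ and all $j$.

By Lemma \ref{lem-values}, $Fy$ is the colimit of a sequence of finite spectra $L_l$. Fix $j$ and put $A=[y,W]_j$ and $G_l=[L_l,FW]_j$. We have compatible maps $A\to G_l$.

Fix $l$. The map $L_l\to Fy$ factors through some $F_my$, so it defines a task. This task is treated at some stage $n\geq\max(k,|j|)$. The map $K_n'\to Fy$ factors through some $L_{l'}$. After increasing $l'$, the composition $L_l=K_n\to K_n'\to L_{l'}$ is homotopic to the structure map of the sequence. By Lemma \ref{lem-stage}(a), $A\to G_{l'}$ is injective. By Lemma \ref{lem-stage}(b), the image of $G_{l'}\to G_l$ lies in the image of $A$.

Thus for large $l$ we have $A\subseteq G_l$, and the tower $G_l/A$ is pro-zero. Hence $\lim G_l=A$ and $\lim^1G_l=0$. This holds for every $j$, so the Milnor sequence gives $[Fy,FW]_j=A$.
\end{proof}

\section{Embeddings of categories}\label{sec-embeddings}

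We now specialize Theorem \ref{thm-main} by choosing $\cM$.

\begin{theorem}\label{thm-categories}
Let $\cJ$ be an $\infty$-category with countably many objects, whose mapping spaces have countable mod $p$ homology. There is a functor $F$ from $\cJ$ to countable bounded below spectra which induces equivalences
$$\bigl(\Sigma^\infty_+\Map_{\cJ}(c,d)\bigr)^\wedge_p\simeq\map(Fc,Fd).$$
\end{theorem}

\begin{proof}
Take $\cM=\Fun(\cJ^{op},\Sp)$ with the generators $x_c=\Sigma^\infty_+\Map(-,c)$, and let every $V_k$ be $\bigoplus_cx_c$. We have $\map(x_c,x_d)=\Sigma^\infty_+\Map(c,d)$, so C1 holds. Condition C3 follows from Lemma \ref{lem-reduced}(b). Compose the functor of Section \ref{sec-construction} with $c\mapsto x_c$.
\end{proof}

\intertitle{Graphs}

\begin{corollary}\label{cor-graphs}
There is a functor $F:\Gr\to\Sp$, preserving directed colimits, which induces equivalences
$$\bigl(\Sigma^\infty_+\Hom(X,Y)\bigr)^\wedge_p\simeq\map(FX,FY)$$
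for all finite graphs $X$ and all graphs $Y$. If $X$ is finite then $FX$ is bounded below and has finite homotopy groups.
\end{corollary}

\begin{proof}
In the preceding proof let $\cJ$ be a skeleton of the category of finite graphs. Send a graph $Y$ to the object $\Sigma^\infty_+\Hom(-,Y)$ of $\cM$. This is the directed colimit of the $x_C$ over the finite subgraphs $C\subseteq Y$, so it is admissible. Apply Theorem \ref{thm-main} and Lemma \ref{lem-values}.
\end{proof}

In particular, a map $f$ of finite graphs induces a bijection on $\Hom(-,Y)$ if and only if $Ff$ induces an isomorphism on $[-,FY]_n$ for all $n\in\Z$.

\intertitle{Equivariant spectra}

\begin{corollary}
Let $G$ be a compact Lie group. There is an exact functor $F$ from finite genuine $G$-spectra to $\Sp$ which induces equivalences $\map_G(X,Y)^\wedge_p\simeq\map(FX,FY)$.
\end{corollary}

\begin{proof}
The orbits $\Sigma^\infty_+G/K$ form a countable set of compact generators. By the tom Dieck splitting \cite[V.11]{lms}, the spectrum of $G$-maps between two orbits is the suspension spectrum of a countable complex. So Lemma \ref{lem-reduced}(b) and Theorem \ref{thm-main} apply.
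\end{proof}

\intertitle{Quotients}

Categories with unreduced mapping spectra, such as the perfect complexes over a countable $\mathbb F_p$-algebra, still appear as subquotients of $\Sp$.

\begin{corollary}
Let $\cC$ be a stable $\infty$-category with countably many objects, whose mapping spectra are countable and $p$-bounded. Then $\cC$ is, up to retracts, a Verdier quotient of a full stable subcategory of $\Sp$.
\end{corollary}

\begin{proof}
Apply the proof of Theorem \ref{thm-categories} to $\cJ=\cC$. Let $\mathcal D\subseteq\cM$ be the thick subcategory generated by the objects $x_c/p$. Its mapping spectra are $p$-bounded, so $F$ is fully faithful on $\mathcal D$.

The category $\Ind\mathcal D$ consists of the functors $Z$ in $\cM$ with $Z[1/p]=0$. It contains $\Ind\cC$, the category of exact functors $\cC^{op}\to\Sp$. In $\cM$, exactness means being right orthogonal to a set of compact objects $z$, namely $x_0$ and the total cofibres of the squares induced by pushouts in $\cC$. In $\Ind\mathcal D$ it therefore means being right orthogonal to the objects $z/p$ of $\mathcal D$. By \cite[Theorem 2.1]{neeman-loc}, the quotient of $\mathcal D$ by these objects agrees with $\cC$ up to retracts.
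\end{proof}

\section{Uncountable categories}\label{sec-uncountable}

Here we show that the restriction to countable categories is essential. We first pass from spectra to modules.

By a {\em module} we mean a contravariant additive functor from the homotopy category of finite spectra to abelian groups. That category is countable up to equivalence, so modules may be treated as modules over a countable ring. A spectrum $X$ gives the flat module $hX=[-,X]$. We use the theorem of Brown and Adams in the form given in \cite{neeman-ba} and \cite{cs}: every flat module has projective dimension at most $1$, and there is a natural exact sequence
\begin{equation}\label{eq-ba}
0\to\Ext^1(hX,hY)\to[X,\Sigma Y]\to\Hom(hX,h\Sigma Y)\to0.
\end{equation}
If $A$ is a pure submodule of a flat module $M$, then $A$ and $M/A$ are flat. Hence $\Ext^1(M,N)\to\Ext^1(A,N)$ is onto for every $N$.

A module is {\em filtered} by a class $\mathcal S$ if it is the union of a continuous well-ordered chain, starting at $0$, whose successive quotients lie in $\mathcal S$. Eklof's lemma \cite{gt} says that $\Ext^1(-,N)$ then vanishes on it, provided that it vanishes on $\mathcal S$. We write {\em club} for closed unbounded set.

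\begin{rem}\label{rem-q}
Let $q:X\to X/p$ be the quotient map. The image of $hq$ at $K$ is $[K,X]/p$. If $K$ is the $j$-th suspension of the dual of $\bS/p$, then $[K,X]=\pi_j(X/p)$, and this group is killed by $p^2$. So $X/p=0$ if $hq=0$, and $X/p$ is countable if $hq$ has countable image.
\end{rem}

The next lemma adapts an argument of Eklof, Fuchs and Shelah \cite{efs}.

\begin{lemma}\label{lem-efs}
Let $\kappa$ be an uncountable regular cardinal. Let a flat module $M$ be the union of a continuous chain $(M_\alpha)_{\alpha<\kappa}$ of pure submodules of cardinality less than $\kappa$. Let $\iota_\alpha:N\to Z$ and $\rho_\alpha:Z\to N$, for $\alpha<\kappa$, be homomorphisms such that
\begin{itemize}
\item[(a)] $\rho_\alpha\iota_\beta$ is the identity for $\alpha=\beta$ and zero otherwise;
\item[(b)] every element of $Z$ is killed by $\rho_\alpha$ for all large $\alpha$.
\end{itemize}
If $\Ext^1(M,Z)=0$, then there is a club $C\subseteq\kappa$ such that
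$$\Ext^1(M_\beta/M_\alpha,N)=0=\Ext^1(M/M_\alpha,N)$$
for all $\alpha\in C$ and $\beta>\alpha$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $\alpha$ such that $\Ext^1(M_\beta/M_\alpha,N)\neq0$ for some $\beta>\alpha$. If a club $C$ misses $E$, then it has the required properties, by Eklof's lemma. Suppose that $E$ is stationary. The nonvanishing persists when $\beta$ is increased. After passing to a club and renumbering, we may therefore assume that $M_0=0$ and that $\Ext^1(M_{\alpha+1}/M_\alpha,N)\neq0$ for all $\alpha$ in a stationary set $E'$.

Choose projective resolutions
$$0\to Q_\alpha\xrightarrow{\ d_\alpha\ }P_\alpha\to M_{\alpha+1}/M_\alpha\to0$$
by modules of cardinality less than $\kappa$. By the horseshoe lemma they assemble to a resolution $d:\bigoplus Q_\alpha\to\bigoplus P_\alpha$ of $M$, in which $d-d_\alpha$ maps $Q_\alpha$ into $\bigoplus_{\beta<\alpha}P_\beta$. For $\alpha\in E'$ choose $\varphi_\alpha:Q_\alpha\to N$ that does not factor through $d_\alpha$, and put $\varphi_\alpha=0$ for the other $\alpha$. Let $\varphi:\bigoplus Q_\alpha\to Z$ have the components $\iota_\alpha\varphi_\alpha$.

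Since $\Ext^1(M,Z)=0$, we have $\varphi=\theta d$ for some $\theta$. By (b) and the regularity of $\kappa$, there is a club of ordinals $\alpha$ such that $\rho_\alpha\theta$ vanishes on $\bigoplus_{\beta<\alpha}P_\beta$. For such an $\alpha$ in $E'$ we get $\varphi_\alpha=\rho_\alpha\theta d_\alpha$, a contradiction.
\end{proof}

\intertitle{The category of all graphs}

A functor is {\em accessible} if it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$.

\begin{theorem}\label{thm-nographs}
There is no accessible functor $F:\Gr\to\Sp$ such that the maps
$$\Sigma^\infty_+\Hom(X,Y)\to\map(FX,FY)$$
are $p$-equivalences for all graphs $X$ and $Y$.
\end{theorem}

\begin{proof}
Suppose that $F$ is such a functor and preserves $\lambda$-filtered colimits, with $\lambda$ uncountable. Let $1$ be the terminal graph, a single loop. For a graph $X$ without loops put $X_+=X\sqcup1$ and $GX=FX_+/F1$. Since $1$ is a retract of $X_+$, the spectrum $GX$ is a summand of $FX_+$. Every map $X_+\to Y_+$ preserves the loop and induces a map $GX\to GY$, which is zero for the constant map. The hypothesis on $F$ shows that $\map(GX,GY/p)$ is a wedge of copies of $\bS/p$, one for each nonconstant map $X_+\to Y_+$. By \eqref{eq-ba} it follows that
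\begin{equation}\label{eq-ext}
\Ext^1(hGX,h(GY/p))=0.
\end{equation}

Choose a cardinal $\mu\geq\lambda$ with $\mu^{<\lambda}=\mu$ which bounds $|hFC|$ for all graphs $C$ with fewer than $\lambda$ vertices. Then $|hFX|\leq\mu$ whenever $|X|\leq\mu$. Put $\kappa=\mu^+$, and let $K_\alpha$ be the complete graph without loops on the ordinal $\alpha$. Define
$$M=hGK_\kappa,\qquad N=h(GK_\mu/p),\qquad Z=h(GW/p),$$
where $W$ is the disjoint union of $\kappa$ copies of $K_\mu$. The only map $(K_\kappa)_+\to(K_\mu)_+$ is the constant one, so $\Hom(M,N)=0$ by \eqref{eq-ba}.

Let $\iota_\alpha:N\to Z$ be induced by the inclusion of the $\alpha$-th copy. Let $\rho_\alpha:Z\to N$ be induced by collapsing the other copies onto the loop. Every element of $Z$ comes from fewer than $\lambda$ copies. Hence conditions (a) and (b) of Lemma \ref{lem-efs} hold, and $\Ext^1(M,Z)=0$ by \eqref{eq-ext}.

We have $M=\colim_{\alpha<\kappa}hGK_\alpha$, so $M$ is the union of a continuous chain of pure submodules $M_\alpha$ of cardinality at most $\mu$. By Lemma \ref{lem-efs}, for all $\alpha$ in a club every map $M_\alpha\to N$ extends to $M$, and therefore $\Hom(M_\alpha,N)=0$. For all $\alpha$ in another club, $\colim_{\beta<\alpha}hGK_\beta$ maps isomorphically onto $M_\alpha$. Take $\alpha\geq\mu$ of cofinality $\lambda$ in both clubs. Then
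$$M_\alpha\cong hGK_\alpha\cong hGK_\mu,$$
because $K_\alpha\cong K_\mu$. Thus $\Hom(hGK_\mu,N)=0$, and $GK_\mu/p=0$ by Remark \ref{rem-q}. But the identity of $(K_\mu)_+$ is not constant, so $\map(GK_\mu,GK_\mu/p)\neq0$. This is a contradiction.
\end{proof}

\intertitle{Self-small spectra}

The first step of the next proof is the method by which \v S\v tov\'\i\v cek and Trlifaj \cite{st} treated tilting modules. For the Mittag-Leffler property used in the third step compare \cite{ah}.

\begin{theorem}\label{thm-countable}
Let $X$ be a self-small spectrum with $[X,X/p]_{-1}=0$. Then $X/p$ and $\map(X,X/p)$ are countable.
\end{theorem}

\begin{proof}
Put $Y=X/p$, $M=hX$ and $N=hY^{(J)}$, where $J$ is an infinite set with $|J|\geq|M|$. The hypotheses and \eqref{eq-ba} give $\Ext^1(M,N)=0$.

{\em Step 1: countable submodules.} Let $\mathcal A$ be the class of flat modules $A$ with $|A|\leq|J|$ and $\Ext^1(A,N)=0$. It is closed under pure submodules. We show by induction on $\kappa=|A|$ that every $A\in\mathcal A$ is filtered by countable members of $\mathcal A$.

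If $\kappa$ is uncountable and regular, apply Lemma \ref{lem-efs} with $Z=N^{(\kappa)}\cong N$. It shows that $A$ is filtered by smaller members of $\mathcal A$, and the inductive hypothesis applies to them. If $\kappa$ is singular, then all pure submodules of smaller cardinality have filtrations of the required kind. These submodules are closed under unions of chains of cardinality less than $\kappa$, and every infinite subset of smaller cardinality lies in one of the same cardinality. Shelah's singular compactness theorem \cite[IV.3]{em}, \cite{gt} says that $A$ then has such a filtration as well.

Apply Hill's lemma \cite[Theorem 2.1]{stovicek} to the resulting filtration of $M$. It gives a family of countable submodules $A\subseteq M$, which we call {\em good}. The family is closed under countable sums, every countable subset of $M$ lies in a good submodule, and both $A$ and $M/A$ are filtered by $\mathcal A$. By Eklof's lemma, if $A$ is good then $\Ext^1(A,hY^{(\N)})=0$ and every map $A\to hY^{(\N)}$ extends to $M$.

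{\em Step 2: there are a finite spectrum $K_0$ and $u:hK_0\to M$ such that every $r:M\to hY$ with $ru=0$ is zero.} Suppose not. Then we can choose inductively good submodules $A_0\subseteq A_1\subseteq\cdots$, finitely generated submodules $B_0\subseteq B_1\subseteq\cdots$ with the same union $A$, and maps $r_n:M\to hY$ that vanish on $B_n$ but not on $A_{n+1}$. The $r_n$ define a map $A\to hY^{(\N)}$. It extends to $M$, and by \eqref{eq-ba} the extension is induced by a map $X\to Y^{(\N)}$. All components of this map are nonzero, which contradicts self-smallness.

{\em Step 3: $Y$ is countable.} Let $K$ be finite, let $w\in[K,X]$, and put $B=hK_0\oplus hK$. The image of $(u,w):B\to M$ lies in a good submodule $A$. Write $A$ as the colimit of a sequence of finitely presented modules $A_k$. The group $\lim^1\Hom(A_k,hY^{(\N)})$ embeds in $\Ext^1(A,hY^{(\N)})=0$. So the tower $\Hom(A_k,hY)$ satisfies the conclusion of Lemma \ref{lem-towers}. Taking $B_w=A_k$ for a large $k$, we obtain a factorization
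$$B\xrightarrow{\ \varphi_w\ }B_w\xrightarrow{\ \psi_w\ }M$$
of $(u,w)$ with the following property. For every $g:B_w\to hY$ there is $r:M\to hY$ such that $r\circ(u,w)=g\varphi_w$.

Up to isomorphism there are only countably many maps from $B$ to finitely presented modules. Suppose that $\varphi_w=\varphi_{w'}$. Write $q$ for the map $M\to hY$ induced by $X\to X/p$, and take $g=q\psi_{w'}$. We obtain $r$ with $ru=qu$ and $rw=qw'$. Step 2 gives $r=q$, so $qw=qw'$. Hence $q$ has countable image, and $Y$ is countable by Remark \ref{rem-q}.

{\em Step 4.} Write $Y$ as the colimit of finite spectra $L_k$, and fix $j$. Suppose that none of the restrictions $[Y,Y]_j\to[L_k,Y]_j$ is injective. Choose a nonzero $r_k$ in the $k$-th kernel and factor it through $Y/L_k$. The finite products $L_l\to\prod_{k<l}L_l/L_k$ have as their colimit a map $Y\to\bigoplus_kY/L_k$. Composing it with the $r_k$, we get an element of $[Y,Y^{(\N)}]_j$ with infinitely many nonzero components. This contradicts self-smallness. So $[Y,Y]_j$ embeds in a countable group $[L_k,Y]_j$. Finally, $\map(Y,Y)$ is the fibre of $p$ on the $p$-bounded spectrum $\map(X,Y)$, so the latter is countable too.
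\end{proof}

\section{Endomorphism rings of spectra}\label{sec-rings}

It remains to see that maps from $H$ are an obstruction. The use of Mitchell's complexes below follows Mahowald and Rezk \cite{mr}.

\begin{proposition}\label{prop-obstruction}
Let $X$ be bounded below with $X/p$ countable. If $\map(X,X/p)$ is bounded below then $\map(H,X)=0$.
\end{proposition}

\begin{proof}
Replacing $X$ by $X/p$, we may assume that $X$ is countable and $p$-bounded and that $\End(X)$ is bounded below. Let $IX$ be the Brown--Comenetz dual of $X$. It is bounded above and $p$-bounded. If $T$ is the colimit of a sequence of finite spectra $T_k$, then
\begin{equation}\label{eq-dual}
\pi_{-j}(T\otimes IX)=\colim_k\Hom([T_k,X]_j,\mathbb Q/\Z).
\end{equation}
Take $T=X$. For $j\ll0$ the tower $[T_k,X]_j$ is pro-zero, by the Milnor sequence and Lemma \ref{lem-towers}. Hence $X\otimes IX$ is bounded above.

Suppose first that $H\otimes IX=0$, and take $T=H$ in \eqref{eq-dual}. Each compact group $\Hom([T_k,X]_j,\mathbb Q/\Z)$ is the increasing union of the kernels of its maps to the later terms. These kernels are closed. By Baire's theorem one of them is open, hence of finite index, and so some kernel is the whole group. Thus the towers $[T_k,X]_j$ are pro-zero, and $\map(H,X)=0$.

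Suppose now that $H\otimes IX\neq0$. Choose a map $K\to IX$ from a finite $p$-torsion spectrum which is nonzero in mod $p$ homology. Since $IX$ is bounded above, this map factors through a Postnikov section $Z$ of $K$. The spectrum $Z$ lies in the thick subcategory generated by $H$, and the Steenrod algebra is coherent. So $H^*Z$ is finitely presented, and is therefore induced from one of the finite subalgebras $A(r)$. Mitchell \cite{mitchell} constructed a finite spectrum $W$ whose cohomology is nonzero and free over $A(r)$. Then $H^*(W\otimes Z)$ is free over the Steenrod algebra, so $W\otimes Z$ is a wedge of suspensions of $H$. It follows that some map $\Sigma^aH\to W\otimes IX$ is nonzero in homology. Hence some composition
$$\theta:\Sigma^aH\to W\otimes IX\to\Sigma^bH$$
is a nonzero Steenrod operation.

Choose a finite spectrum $W'$ such that $W'\otimes\theta$ is nonzero on homotopy groups; the dual of a large skeleton of $H$ will do. The source and target of $W'\otimes\theta$ are wedges of suspensions of $H$, and a self-map of $H$ which is nonzero on $\pi_0$ is an equivalence. So a suspension of $H$ is a retract of $W'\otimes W\otimes IX$. Therefore a suspension of $H\otimes X$ is a retract of $W'\otimes W\otimes IX\otimes X$, which is bounded above. Being bounded below and $p$-bounded, $X$ then has integral homology in finitely many degrees only. So $X$ is a finite extension of wedges of spheres, and $\map(H,X)=0$ by Lemma \ref{lem-reduced}.
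\end{proof}

Since $H\otimes X'$ is a wedge of suspensions of $H$, the conclusion implies that
\begin{equation}\label{eq-null}
\map(H,\map(X',X))=\map(H\otimes X',X)=0
\end{equation}
for every spectrum $X'$.

\begin{corollary}
Let $\cC$ be a stable $\infty$-category generated, as a thick subcategory, by countably many objects. Suppose that its mapping spectra are bounded below and are countable mod $p$. The following are equivalent:
\begin{itemize}
\item[(a)] There is an exact functor from $\cC$ to countable bounded below spectra which induces $p$-equivalences on all mapping spectra.
\item[(b)] $\map(H,\map(x,y))=0$ for all $x,y$ in $\cC$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition \ref{prop-obstruction} and \eqref{eq-null} show that (a) implies (b). For the converse apply Lemma \ref{lem-reduced}(c), Lemma \ref{lem-values} and Theorem \ref{thm-main} to $\cM=\Ind\cC$.
\end{proof}

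\begin{theorem}\label{thm-rings}
For a connective ring spectrum $\Lambda$ the following are equivalent:
\begin{itemize}
\item[(a)] There are a bounded below self-small spectrum $X$ and a map of ring spectra $\Lambda\to\End(X)$ which is a $p$-equivalence.
\item[(b)] $\Lambda/p$ is countable and $\map(H,\Lambda)=0$.
\end{itemize}
When these hold, one can choose $X$ with $\End(X)\simeq\Lambda^\wedge_p$. If $\Lambda/p$ has finite homotopy groups, then $X$ can be chosen with finite homotopy groups as well.
\end{theorem}

\begin{proof}
Assume (b). By Lemma \ref{lem-reduced}(c), conditions C1--C3 hold for the category of right $\Lambda$-modules, with the single generator $\Lambda$ and with $V_k=\Lambda$. Put $X=F\Lambda$. Theorem \ref{thm-main} gives
$$(\Lambda^{(I)})^\wedge_p\simeq\map(X,X^{(I)})$$
for every set $I$. Together with Lemma \ref{lem-values}, this proves (a) and the last two sentences.

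Assume (a). Then $[X,X/p]_{-1}=\pi_{-1}(\Lambda/p)=0$. By Theorem \ref{thm-countable}, both $X/p$ and $\Lambda/p$ are countable. Proposition \ref{prop-obstruction} and \eqref{eq-null} then give $\map(H,\Lambda)=0$.
\end{proof}

Condition (b) holds for $MU$, for $BP$, and for $\bS[G]=\Sigma^\infty_+G$ whenever $G$ is a topological monoid with countable mod $p$ homology. It fails for $\bS[G]$ when $G$ is an uncountable discrete group. It also fails for $H\Z$ and $ku$, since their smash products with suitable finite spectra are nonzero wedges of suspensions of $H$ \cite{mr}.

\section{Closing remarks}

The two negative results of Section \ref{sec-uncountable} assume some compatibility with colimits: accessibility in Theorem \ref{thm-nographs} and self-smallness in Theorem \ref{thm-countable}. We do not know what happens without it.

\medskip
{\em Question:} Is $\bS[G]^\wedge_p$ the endomorphism ring of a spectrum for every group $G$? Is there a functor, necessarily not accessible, which satisfies the formula of Corollary \ref{cor-graphs} for all pairs of graphs?
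\medskip

The second part is related to a question of Casacuberta and Guti\'errez \cite{cg}, which we do not settle: whether the reflectivity of all colocalizing subcategories of spectra implies weak Vop\v enka's principle. For groups and abelian groups the corresponding implications were obtained in \cite{p1} and \cite{p2} from accessible embeddings of the category of all graphs. Theorem \ref{thm-nographs} shows that this method does not carry over directly to the stable question.

\begin{thebibliography}{99}

\bibitem{ah} L. Angeleri H\"ugel, D. Herbera, {\em Mittag-Leffler conditions on modules}, Indiana Univ. Math. J. 57 (2008), 2459--2517.

\bibitem{cg} C. Casacuberta, J. J. Guti\'errez, {\em Homotopy reflectivity is equivalent to the weak Vop\v enka principle}, arXiv:2410.21244.

\bibitem{cs} J. D. Christensen, N. P. Strickland, {\em Phantom maps and homology theories}, Topology 37 (1998), 339--364.

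\bibitem{corner} A. L. S. Corner, {\em Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) 13 (1963), 687--710.

\bibitem{drozd} Yu. A. Drozd, {\em Matrix problems, triangulated categories and stable homotopy types}, arXiv:0903.5185.

\bibitem{efs} P. C. Eklof, L. Fuchs, S. Shelah, {\em Baer modules over domains}, Trans. Amer. Math. Soc. 322 (1990), 547--560.

\bibitem{em} P. C. Eklof, A. H. Mekler, {\em Almost Free Modules}, revised edition, North-Holland, 2002.

\bibitem{emmanouil} I. Emmanouil, {\em Mittag-Leffler condition and the vanishing of $\lim^1$}, Topology 35 (1996), 267--271.

\bibitem{gp} R. G\"obel, A. J. Prze\'zdziecki, {\em An axiomatic construction of an almost full embedding of the category of graphs into the category of $R$-objects}, J. Pure Appl. Algebra 218 (2014), 208--217.

\bibitem{gt} R. G\"obel, J. Trlifaj, {\em Approximations and Endomorphism Algebras of Modules}, second edition, de Gruyter, 2012.

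\bibitem{gray} B. I. Gray, {\em Spaces of the same $n$-type, for all $n$}, Topology 5 (1966), 241--243.

\bibitem{hr} M. J. Hopkins, D. C. Ravenel, {\em Suspension spectra are harmonic}, Bol. Soc. Mat. Mexicana (2) 37 (1992), 271--279.

\bibitem{lms} L. G. Lewis, J. P. May, M. Steinberger, {\em Equivariant Stable Homotopy Theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{lin} T. Y. Lin, {\em Duality and Eilenberg--Mac\,Lane spectra}, Proc. Amer. Math. Soc. 56 (1976), 291--299.

\bibitem{lurie} J. Lurie, {\em Higher Algebra}, 2017.

\bibitem{mr} M. Mahowald, C. Rezk, {\em Brown--Comenetz duality and the Adams spectral sequence}, Amer. J. Math. 121 (1999), 1153--1177.

\bibitem{margolis} H. R. Margolis, {\em Eilenberg--Mac\,Lane spectra}, Proc. Amer. Math. Soc. 43 (1974), 409--415.

\bibitem{mitchell} S. A. Mitchell, {\em Finite complexes with $A(n)$-free cohomology}, Topology 24 (1985), 227--246.

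\bibitem{neeman-loc} A. Neeman, {\em The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.

\bibitem{neeman-ba} A. Neeman, {\em On a theorem of Brown and Adams}, Topology 36 (1997), 619--645.

\bibitem{p1} A. J. Prze\'zdziecki, {\em An ``almost'' full embedding of the category of graphs into the category of groups}, Adv. Math. 225 (2010), 1893--1913.

\bibitem{p2} A. J. Prze\'zdziecki, {\em An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. 257 (2014), 527--545.

\bibitem{ravenel} D. C. Ravenel, {\em Localization with respect to certain periodic homology theories}, Amer. J. Math. 106 (1984), 351--414.

\bibitem{stovicek} J. \v S\v tov\'\i\v cek, {\em Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. 25 (2013), 193--219.

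\bibitem{st} J. \v S\v tov\'\i\v cek, J. Trlifaj, {\em All tilting modules are of countable type}, Bull. London Math. Soc. 39 (2007), 121--132.

\end{thebibliography}

\end{document}
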